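\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{\textbf{Extremal graphs of every degree for Alon's graph
coupon-collector problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the coupon-collector process on a graph \(G\), vertices are drawn
independently and uniformly, and each draw covers a uniformly random
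uncovered neighbor of the drawn vertex when there is one. Write
\(\cc(G)\) for the expected number of draws needed to cover \(G\).
Deng and Wang refuted Alon's conjecture that unions of cliques maximize
\(\cc(G)\) among \(d\)-regular graphs of order \(n\), and found the
maximizers for \(d=2\). We prove that, for every \(d\ge2\) and every
\(n\) divisible by \(2d\), the unique maximizer is the disjoint union
of copies of \(K_{d,d}\), and that its continuous-time completion time
is stochastically largest. At the other orders, we determine the maximum
to within \(21\sqrt d\) draws and show that a maximizer has at most
\((3d)^8\) vertices outside \(K_{d,d}\) components. For large \(n\)
this number is at most \(3d\), and we characterize the maximizers; for
cubic graphs we list them explicitly.
\end{abstract}

\section{Introduction}\label{sec:introduction}

In the graph version of the coupon-collector problem, studied by
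Alon~\cite{Alon2008}, the coupons are the vertices of a finite simple
graph \(G\) of positive minimum degree. Vertices are drawn
independently and uniformly at random. Each draw covers one neighbor
of the drawn vertex, selected uniformly among those not yet covered,
and is wasted if no such neighbor remains. We write \(\cc(G)\) for the
expected number of draws needed to cover \(G\) when no vertex is
covered at the start. Disjoint union is denoted by \(\sqcup\), and
\(mF\) stands for \(m\) disjoint copies of \(F\). Alon's work leads to
the following question.

\begin{problem}
Which \(d\)-regular graphs on \(n\) vertices maximize \(\cc(G)\)?
\end{problem}

We call these graphs \emph{extremal}. Alon
\cite[Section~6, Remark~3]{Alon2008} conjectured that unions of
\(K_{d+1}\) are extremal. Deng and Wang \cite{DengWang2026} recently
showed that this is false for each \(d\ge2\), and their main theorem
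solves the problem for \(d=2\). For \(d\ge3\), they proved that unions
of \(K_{d,d}\) are optimal among graphs whose components have at most
\(L\) vertices, provided that \(n\) is sufficiently large in terms of
\(d\) and \(L\) \cite[Theorem~4.4]{DengWang2026}.

Upper bounds on the cover time were obtained earlier for the hypercube
by Adler, Halperin, Karp, and Vazirani \cite{Adler2003}, for expanders
by Alon \cite{Alon2008}, and for rank-based selection rules by Dimitrov
and Plaxton \cite{DimitrovPlaxton2013}. The uniform rule also occurs in
online stochastic matching, where Bahmani and Kapralov
\cite{BahmaniKapralov2010} proved that it achieves competitive ratio
\(1-e^{-d}d^d/d!\) on \(d\)-regular graphs. This is the limiting
fraction of a large union of copies of \(K_{d,d}\) that is covered after
\(n\) draws, so their theorem is a precursor of ours for the expected
number of covered vertices.

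In this paper, we solve the problem in every degree whenever \(2d\)
divides \(n\), with no assumption on the components or on the size of
\(n\), and we describe the extremal graphs at the other orders. Let
\(T_G\) be the time needed to cover \(G\) when the vertices are drawn
by independent Poisson clocks of rate \(1\). Put
\[
 q(t)=1-e^{-dt}\sum_{j=0}^{d-1}\frac{(dt)^j}{j!},
 \qquad
 \Phi_d(n)=n\int_0^\infty\bigl(1-q(t)^{n/d}\bigr)\dd t.
\]
Let \(J_d\) be the \(d\)-regular graph on \(3d-1\) vertices obtained
by deleting one vertex of \(K_{d,d}\) and joining its former neighbors
to a new copy of \(K_d\) by a perfect matching. Thus \(J_2=C_5\).

\begin{theorem}\label{thm:main}
Let \(d\ge2\), and let \(G\) be a simple \(d\)-regular graph on \(n\)
vertices.
\begin{enumerate}
\item[\textup{(i)}] We have
\begin{equation}\label{eq:main}
 \Pp(T_G\le t)\ge q(t)^{n/d}\quad(t>0)
 \qquad\text{and}\qquad
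 \cc(G)\le\Phi_d(n).
\end{equation}
These are equalities if every component of \(G\) is \(K_{d,d}\), and
otherwise they are all strict. In particular, if \(2d\) divides \(n\),
then \(\frac n{2d}K_{d,d}\) is the unique extremal graph.
\item[\textup{(ii)}] If \(G\) is extremal, then at most \((3d)^8\) of
its vertices lie outside \(K_{d,d}\) components.
\item[\textup{(iii)}] There is an integer \(n_0(d)\) such that, if
\(G\) is extremal and \(n\ge n_0(d)\), then at most \(3d\) of its
vertices lie outside \(K_{d,d}\) components, and
\[
 G\cong
 \begin{cases}
  K_{d+1}\sqcup\dfrac{n-d-1}{2d}K_{d,d}
     &\text{if }n\equiv d+1\pmod{2d},\\[8pt]
  J_d\sqcup\dfrac{n-3d+1}{2d}K_{d,d}
     &\text{if }n\equiv d-1\pmod{2d}.
 \end{cases}
\]
\end{enumerate}
\end{theorem}

For \(d=3\), parts (i) and (iii) identify the extremal graph at every
sufficiently large order. For general \(d\),
Theorem~\ref{thm:large-order} characterizes the extremal graphs of
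large order in all residue classes by a finite comparison of graphs on
at most \(3d\) vertices. We do not estimate \(n_0(d)\), and for
\(d\ge3\) the exact extremal graphs at smaller orders not divisible by
\(2d\) remain undetermined. In contrast to degree two, a stochastically
largest completion time need not exist when \(2d\nmid n\)
(Proposition~\ref{prop:crossing}). Finally, we show that the maximum of
\(\cc(G)\) is always within \(21\sqrt d\) of \(\Phi_d(n)\), and that
\begin{equation}\label{eq:uniform}
 \cc(G)\le\Phi_d(n)\le
 n+n\sqrt{\frac{2\log(n/d)}d}+\frac{n\log(n/d)}d .
\end{equation}
This repairs an additive estimate proposed by Alon and refuted in
\cite{DengWang2026}.

\section{Preliminaries and Poisson tails}\label{sec:preliminaries}

Our basic inequality holds for directed graphs, where a drawn vertex
covers one of its uncovered out-neighbors. Let \(G\) be a digraph on a
set \(V\) of \(n\) vertices, with all in-degrees positive, and write
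\(N^+(v)\) and \(N^-(v)\) for out- and in-neighborhoods. For a graph,
both equal the open neighborhood \(N(v)\). Logarithms are to base
\(e\), and \(\Exp(a)\) is the exponential law of rate \(a\).

In continuous time, the uncovered set \(U_t\) is a Markov chain
started at \(V\). For \(U\subseteq V\), put
\(k_v=k_v(U)=|N^+(v)\cap U|\). The rate of the transition from \(U\)
to \(U-u=U\setminus\{u\}\), and the total rate of leaving \(U\), are
\[
 a_U(u)=\sum_{v\in N^-(u)}\frac1{k_v},
 \qquad
 \lambda(U)=\sum_{u\in U}a_U(u)=|\{v:k_v\ge1\}|.
\]
Let \(f(U,t)\) be the probability that the chain started at \(U\)
reaches \(\varnothing\) by time \(t\), and put
\(F_G(t)=f(V,t)=\Pp(T_G\le t)\). Then \(f(\varnothing,t)=1\), and for
\(U\ne\varnothing\) the backward equation is
\begin{equation}\label{eq:backward}
 \partial_tf(U,t)=\sum_{u\in U}a_U(u)f(U-u,t)-\lambda(U)f(U,t),
 \qquad f(U,0)=0.
\end{equation}
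The next two lemmas collect elementary facts from
\cite[Lemma~2.4 and Corollary~4.2]{DengWang2026}.

\begin{lemma}\label{lem:poisson}
We have \(\cc(G)=n\int_0^\infty(1-F_G(t))\dd t\). Moreover,
\(F_{G\sqcup H}=F_GF_H\) and \(F_{K_{d,d}}=q^2\).
\end{lemma}

\begin{proof}
The gaps between consecutive rings have mean \(1/n\) and are
independent of the discrete process, so \(\E T_G=\cc(G)/n\). Different
components evolve independently. Finally, \(K_{d,d}\) is covered
exactly when each of its two sides has produced at least \(d\) rings.
\end{proof}

Two vertices of a graph are \emph{twins} if they have the same open
neighborhood. This is an equivalence relation, and we write
\(\tau(G)\) for the largest size of a twin class. For a \(d\)-regular
graph, let \(s(G)\) be the number of vertices outside \(K_{d,d}\)
components.

\begin{lemma}\label{lem:twins}
In a \(d\)-regular graph, a twin class has at most \(d\) vertices, and
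a class with exactly \(d\) vertices is one side of a \(K_{d,d}\)
component.
\end{lemma}

\begin{proof}
A class \(C\) is disjoint from, and completely joined to, its common
neighborhood \(D\), which has \(d\) vertices. Hence \(|C|\le d\). If
\(|C|=d\), these edges exhaust the degree of every vertex of
\(C\cup D\).
\end{proof}

Fix an integer \(d\ge1\). For \(t>0\), define
\[
 p_k(t)=e^{-dt}\frac{(dt)^k}{k!},\qquad
 \varphi_k(t)=\sum_{j\ge k}p_j(t)\quad(k\ge0),\qquad
 r_k(t)=\frac{\varphi_{k-1}(t)}{\varphi_k(t)}\quad(k\ge1).
\]
Thus \(\varphi_0=1\), \(\varphi_d=q\), and
\begin{equation}\label{eq:phi-derivative}
 \varphi_k'=d\,p_{k-1}=d\,(r_k-1)\varphi_k\qquad(k\ge1).
\end{equation}
The main theorem rests on the fact that \(r_k\) increases with \(k\),
but no faster than linearly.

\begin{lemma}\label{lem:ratios}
The following hold for \(k\ge1\) and \(t>0\).
\begin{enumerate}
\item[\textup{(a)}] The quantity \((r_k(t)-1)/k\) is positive, strictly
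increasing in \(k\), and decreasing in \(t\). Hence the same is true
of \(r_k(t)-1\).
\item[\textup{(b)}] The quantity \(r_k(t)/k\) is nonincreasing in \(k\).
\item[\textup{(c)}] We have \(1/t\le r_d(t)\le1+1/t\).
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(\mu=dt\). Since \(r_k-1=p_{k-1}/\varphi_k\) and
\(kp_k=\mu p_{k-1}\),
\[
 \frac k{r_k-1}=\frac{\mu\varphi_k}{p_k}
 =\mu+\sum_{i\ge1}\frac{\mu^{i+1}}{(k+1)\cdots(k+i)}.
\]
This proves (a) and the upper bound in (c).

Let \(Y=\min\{E,\mu\}\), where \(E\sim\Exp(1)\). For \(k\ge1\),
integrating \eqref{eq:phi-derivative} gives
\[
 k!\,\varphi_k=\int_0^\mu ky^{k-1}e^{-y}\dd y=\E Y^k,
\]
and \(k!\,\varphi_k=\E Y^k\) also holds for \(k=0\). Therefore
\(r_k/k=\E Y^{k-1}/\E Y^k\). The Cauchy--Schwarz inequality
\((\E Y^k)^2\le\E Y^{k-1}\,\E Y^{k+1}\) proves (b), and \(Y\le\mu\)
gives the lower bound in (c).
\end{proof}

\begin{lemma}\label{lem:means}
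Fix \(t>0\). Let \(k_1,\ldots,k_\ell\) be positive integers, and let
\(R=(r_{k_1}\cdots r_{k_\ell})^{1/\ell}\). Then
\begin{equation}\label{eq:means}
 \sum_{i=1}^\ell\frac{R-r_{k_i}}{k_i}\ge0,
\end{equation}
and the inequality is strict unless \(k_1=\cdots=k_\ell\).
\end{lemma}

\begin{proof}
Assume that \(k_1\le\cdots\le k_\ell\), and put \(z_i=r_{k_i}/k_i\)
and \(y_i=\log(R/r_{k_i})\). Both sequences are nonincreasing by
Lemma~\ref{lem:ratios}, and \(\sum_iy_i=0\). By \(e^y-1\ge y\) and
Chebyshev's sum inequality, the sum in \eqref{eq:means} is
\[
 \sum_iz_i(e^{y_i}-1)\ge\sum_iz_iy_i
 \ge\frac1\ell\Bigl(\sum_iz_i\Bigr)\Bigl(\sum_iy_i\Bigr)=0.
\]
Equality forces every \(y_i\) to vanish. As \(r_k\) is strictly
increasing, all the \(k_i\) then agree.
\end{proof}

\section{Extremal graphs of arbitrary degree}\label{sec:extremal}

We compare \(f\) with a product that has one factor for each
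neighborhood. Its form is suggested by the theorems of Kahn
\cite{Kahn2001} and Zhao \cite{Zhao2010} on independent sets in regular
graphs, where unions of \(K_{d,d}\) are also extremal. Here the
comparison is proved by showing that the product is a subsolution of
the backward equation.

Suppose that every in-degree of \(G\) is at least \(d\). For
\(U\subseteq V\), \(u\in U\) and \(t>0\), define
\begin{align*}
 h(U,t)&=\prod_{v\in V}\varphi_{k_v}(t)^{1/d},\\
 R_u(U,t)&=\frac{h(U-u,t)}{h(U,t)}
          =\prod_{v\in N^-(u)}r_{k_v}(t)^{1/d},\\
 W_u(U,t)&=\sum_{v\in N^-(u)}\frac{R_u(U,t)-r_{k_v}(t)}{k_v}.
\end{align*}
Set \(W_u(U,t)=0\) for \(u\notin U\), and let \(W=\sum_{u\in V}W_u\).

\begin{lemma}\label{lem:subsolution}
We have \(W_u(U,t)\ge0\) for all \(u\), and
\begin{equation}\label{eq:defect}
 \partial_t\log h(U,t)
 =\sum_{u\in U}a_U(u)R_u(U,t)-\lambda(U)-W(U,t).
\end{equation}
\end{lemma}

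\begin{proof}
Let \(u\in U\). Since \(|N^-(u)|\ge d\) and every \(r_k\) exceeds
\(1\), the number \(R_u\) is at least the geometric mean of the
\(r_{k_v}\) with \(v\in N^-(u)\). Hence \(W_u\ge0\) by
Lemma~\ref{lem:means}.

Each vertex \(v\) belongs to \(N^-(u)\) for exactly \(k_v\) vertices
\(u\in U\). Thus \eqref{eq:phi-derivative} gives
\[
 \partial_t\log h(U,t)=\sum_{v:\,k_v\ge1}(r_{k_v}-1)
 =\sum_{u\in U}\sum_{v\in N^-(u)}\frac{r_{k_v}}{k_v}-\lambda(U).
\]
The inner sum equals \(a_U(u)R_u-W_u\), which proves \eqref{eq:defect}.
\end{proof}

\begin{theorem}\label{thm:product}
Let \(G\) be a finite digraph in which every in-degree is at least
\(d\ge1\). Then \(f(U,t)\ge h(U,t)\) for all \(U\subseteq V\) and
\(t>0\). In particular,
\begin{equation}\label{eq:product}
 \Pp(T_G\le t)\ge\prod_{v\in V}\varphi_{|N^+(v)|}(t)^{1/d}.
\end{equation}
If some set \(U\) satisfies \(W(U,t)>0\) for all \(t>0\), then
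\eqref{eq:product} is strict for all \(t>0\).
\end{theorem}

\begin{proof}
Put \(D=f-h\). We use induction on \(|U|\), starting from
\(D(\varnothing,t)=0\). Let \(U\ne\varnothing\). Some \(k_v\) is
positive, so \(h(U,t)\to0\) and \(D(U,t)\to0\) as \(t\downarrow0\).
Multiply \eqref{eq:defect} by \(h(U,t)\) and subtract the result from
\eqref{eq:backward}. This gives
\begin{equation}\label{eq:comparison}
 e^{-\lambda(U)t}\,\partial_t\bigl(e^{\lambda(U)t}D(U,t)\bigr)
 =\sum_{u\in U}a_U(u)D(U-u,t)+W(U,t)h(U,t).
\end{equation}
The right-hand side is nonnegative by the induction hypothesis and
Lemma~\ref{lem:subsolution}. Therefore \(D(U,t)\ge0\).

If \(W(U,\cdot)>0\) on \((0,\infty)\), then \eqref{eq:comparison} gives
\(D(U,\cdot)>0\). Since all the rates \(a_U(u)\) are positive, the same
equation passes strict positivity from a set to each of its one-vertex
extensions, and hence to \(V\).
\end{proof}

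\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
For a \(d\)-regular graph, \eqref{eq:product} reads
\(F_G\ge q^{n/d}\). If all components are \(K_{d,d}\), equality holds
by Lemma~\ref{lem:poisson}. Otherwise, take a vertex \(u\) outside the
\(K_{d,d}\) components and a neighbor \(v_0\) of \(u\). By
Lemma~\ref{lem:twins}, some \(w\in N(v_0)\) is not a twin of \(u\), so
\(1\le|N(u)\cap N(w)|\le d-1\). In the state \(U=V-w\), the numbers
\(k_v\) with \(v\in N(u)\) take both values \(d-1\) and \(d\).
Lemma~\ref{lem:means} gives \(W_u(U,t)>0\), and so
\(F_G(t)>q(t)^{n/d}\) for every \(t>0\). The statements about
\(\cc(G)\) follow by integration, using Lemma~\ref{lem:poisson}.
\end{proof}

For \(d=2\), this recovers \cite[Corollary~3.4]{DengWang2026}. The
following consequence was obtained for \(d=2\), and for fixed \(d\) and
sufficiently large \(n\), in
\cite[Corollary~3.5 and Proposition~5.1]{DengWang2026}.

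\begin{corollary}\label{cor:cliques}
If \(d\ge2\) and \(n\) is a common multiple of \(2d\) and \(d+1\), then
\[
 \cc\Bigl(\frac n{2d}K_{d,d}\Bigr)>\cc\Bigl(\frac n{d+1}K_{d+1}\Bigr).
\]
\end{corollary}

\section{Neighborhood structure and stability}\label{sec:stability}

In this section and the next, \(d\ge2\) and all graphs are simple and
\(d\)-regular. The graph with no vertices is allowed, with \(F=1\).
Following the normalization used for cycles in \cite{DengWang2026}, put
\[
 g_G(t)=\frac{F_G(t)}{q(t)^{|V(G)|/d}}.
\]
Adding \(K_{d,d}\) components does not change \(g_G\). We shall bound
\(\log g_G\) from both sides, uniformly in \(t\), in terms of
\[
 \omega(t)=1-\frac1{r_d(t)}=\frac{p_{d-1}(t)}{\varphi_{d-1}(t)}>0.
\]
We first need a quantitative form of one case of Lemma~\ref{lem:means}.

\begin{lemma}\label{lem:quantitative}
Let \(u\in U\) and \(1\le j\le d-1\). Suppose that \(k_v=d-1\) for
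\(j\) neighbors \(v\) of \(u\), and \(k_v=d\) for the others. Then
\(W_u(U,t)\ge(r_d(t)-1)/(8d^3)\).
\end{lemma}

\begin{proof}
Put \(\alpha=j/d\), \(z_0=1-1/d\) and \(z=r_{d-1}/r_d\). By
Lemma~\ref{lem:ratios}, \(z_0\le z<1\). Since \(R_u=r_dz^\alpha\), we
have \(W_u=r_d\psi(z)\), where
\[
 \psi(z)=\frac\alpha{z_0}(z^\alpha-z)+(1-\alpha)(z^\alpha-1).
\]
The function \(\psi\) is concave and \(\psi(1)=0\), so
\(\psi(z)\ge d(1-z)\psi(z_0)\). Hence
\[
 W_u\ge d(r_d-r_{d-1})\psi(z_0).
\]
Let \(\ell=-\log z_0\), so that \(1/d\le\ell\le\log2\). Taylor's
theorem gives \(e^y\ge1+y+y^2/4\) for \(y\ge-\log2\). Since
\(\alpha(1-\alpha)\ge1/(2d)\), it follows that
\[
 \psi(z_0)=\alpha e^{(1-\alpha)\ell}+(1-\alpha)e^{-\alpha\ell}-1
 \ge\frac{\alpha(1-\alpha)\ell^2}4\ge\frac1{8d^3}.
\]
Finally, Lemma~\ref{lem:ratios}(a) gives
\(d(r_{d-1}-1)\le(d-1)(r_d-1)\), which is equivalent to
\(d(r_d-r_{d-1})\ge r_d-1\).
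\end{proof}

\begin{theorem}\label{thm:stability}
Every \(d\)-regular graph \(G\) satisfies
\[
 \log g_G(t)\ge\frac{s(G)\,\omega(t)}{576\,d^7}\qquad(t>0).
\]
\end{theorem}

\begin{proof}
Fix \(t>0\). We use the standard change of measure associated with the
positive function \(h\), as in Doob's transform. Let
\(\widetilde\Pp\) be the law of the time-inhomogeneous chain
\((U_x)_{0\le x\le t/2}\) that starts at \(V\) and, at time \(x\),
moves from \(U\) to \(U-u\) at rate \(a_U(u)R_u(U,t-x)\). These rates
are positive and continuous on \([0,t/2]\). On a path that covers
\(u_1,\ldots,u_j\) at times \(x_1<\cdots<x_j\), the density of
\(\widetilde\Pp\) with respect to the original law is
\[
 \prod_{i=1}^jR_{u_i}(U_{x_i-},t-x_i)\cdot
 \exp\biggl(-\int_0^{t/2}\Bigl(\sum_{u\in U_x}
    a_{U_x}(u)R_u(U_x,t-x)-\lambda(U_x)\Bigr)\dd x\biggr).
\]
The function \(x\mapsto\log h(U_x,t-x)\) jumps by
\(\log R_{u_i}(U_{x_i-},t-x_i)\) at \(x_i\), and has derivative
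\(-(\partial_t\log h)(U_x,t-x)\) between jumps. By \eqref{eq:defect},
the density therefore equals
\[
 \frac{h(U_{t/2},t/2)}{h(V,t)}\,e^{-I},
 \qquad\text{where }I=\int_0^{t/2}W(U_x,t-x)\dd x.
\]
The Markov property and Theorem~\ref{thm:product} now give
\[
 F_G(t)=\E f(U_{t/2},t/2)\ge\E h(U_{t/2},t/2)
 =h(V,t)\,\widetilde\E e^I.
\]
Since \(h(V,t)=q(t)^{n/d}\), Jensen's inequality yields
\begin{equation}\label{eq:jensen}
 \log g_G(t)\ge\sum_{u\in V}\int_0^{t/2}
   \widetilde\E\,W_u(U_x,t-x)\dd x.
\end{equation}
Every integrand is nonnegative. It suffices to show that each vertex
outside the \(K_{d,d}\) components contributes at least
\(\omega(t)/(576d^7)\).

Put \(\rho=r_d(t)\). By Lemma~\ref{lem:ratios}, we have
\(\rho\ge\max\{1,1/t\}\) and
\[
 \rho\le r_d(y)\le1+2/t\le3\rho\qquad(t/2\le y\le t).
\]
For such \(y\) and any \(w\in U\), the inequality \(W_w\ge0\) and
Lemma~\ref{lem:ratios}(b) give
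\(a_U(w)R_w(U,y)\ge\sum_{v\in N(w)}r_{k_v}(y)/k_v\ge r_d(y)\). Also
\(a_U(w)\le d\) and \(R_w(U,y)\le r_d(y)\). Thus, under
\(\widetilde\Pp\), each uncovered vertex is covered at a rate between
\(\rho\) and \(3d\rho\).

Fix \(u\) outside the \(K_{d,d}\) components, and put
\[
 B=\bigcup_{v\in N(u)}N(v),\qquad \beta=|B|,\qquad
 \Lambda=3d\beta\rho.
\]
Then \(d\le\beta\le d^2\) and \(1/\Lambda\le t/2\). By
Lemma~\ref{lem:twins}, at least \(\beta-d+1\) vertices \(w\in B\) lie
outside the twin class of \(u\). For each such \(w\), let
\[
 A(x)=\widetilde\Pp(B\subseteq U_x),\qquad
 A_w(x)=\widetilde\Pp(B\setminus U_x=\{w\}).
\]
The forward equations and the bounds on the rates give
\(A'\ge-\Lambda A\) and \(A_w'\ge\rho A-\Lambda A_w\), with \(A(0)=1\)
and \(A_w(0)=0\). Hence \(A(x)\ge e^{-\Lambda x}\) and
\(A_w(x)\ge\rho xe^{-\Lambda x}\), so
\[
 \int_0^{t/2}A_w(x)\dd x
 \ge\int_0^{1/\Lambda}\rho xe^{-\Lambda x}\dd x
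 =\frac{\rho(1-2/e)}{\Lambda^2}\ge\frac1{36d^2\beta^2\rho}.
\]
On the event \(B\setminus U_x=\{w\}\), the vertex \(u\) is uncovered
and Lemma~\ref{lem:quantitative} applies with \(j=|N(u)\cap N(w)|\). It
gives \(W_u(U_x,t-x)\ge(\rho-1)/(8d^3)\). These events are disjoint for
different \(w\), so the contribution of \(u\) to \eqref{eq:jensen} is
at least
\[
 (\beta-d+1)\cdot\frac{\rho-1}{8d^3}\cdot\frac1{36d^2\beta^2\rho}
 =\frac{\beta-d+1}{\beta^2}\cdot\frac{\omega(t)}{288d^5}.
\]
The concave function \(2d^2(\beta-d+1)-\beta^2\) is positive at
\(\beta=d\) and at \(\beta=d^2\). Therefore
\((\beta-d+1)/\beta^2\ge1/(2d^2)\), which completes the proof.
\end{proof}

Integration gives a version of \cite[Theorem~4.4]{DengWang2026} that
holds at every order and for arbitrary components, with a constant that
decays polynomially in \(d\) instead of exponentially.

\begin{corollary}\label{cor:stability}
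Every \(d\)-regular graph \(G\) on \(n\ge d+1\) vertices satisfies
\[
 \cc(G)\le\Phi_d(n)-\frac{s(G)}{1152\,d^7}.
\]
\end{corollary}

\begin{proof}
We have \(g_G-1\ge\log g_G\) and \(\omega\ge p_{d-1}=q'/d\). Hence
\[
 \Phi_d(n)-\cc(G)=n\int_0^\infty q^{n/d}(g_G-1)\dd t
 \ge\frac{s(G)}{576d^7}\cdot\frac nd\int_0^\infty q^{n/d}q'\dd t
 =\frac{s(G)}{576d^7}\cdot\frac n{n+d},
\]
and \(n/(n+d)\ge1/2\).
\end{proof}

\begin{lemma}\label{lem:small-graphs}
If \(H\) has \(m\le3d\) vertices, then \(\log g_H(t)\le9d\,\omega(t)\)
for all \(t>0\).
\end{lemma}

\begin{proof}
Suppose first that \(t\ge1/2\), so that \(r_d\le3\). Using \(F_H\le1\)
and \(1/q=r_1\cdots r_d\le r_d^d\), we get
\[
 \log g_H\le3d\log r_d\le3d(r_d-1)=3d\,r_d\,\omega\le9d\,\omega.
\]
Now let \(t<1/2\). Then \(\omega(t)\ge1-t>1/2\) by
Lemma~\ref{lem:ratios}(c). The number \(X\) of rings in \(H\) up to
time \(t\) is Poisson with mean \(mt\), so Markov's inequality gives
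\[
 F_H(t)\le\Pp(X\ge m)\le t^m\,\E t^{-X}=(te^{1-t})^m.
\]
On the other hand, the bound \(d!\le e\sqrt d\,(d/e)^d\) shows that
\begin{equation}\label{eq:stirling}
 q(t)\ge p_d(t)\ge\frac{(te^{1-t})^d}{e\sqrt d}\qquad(t>0).
\end{equation}
Thus \(\log g_H(t)\le3\log(e\sqrt d)\le3d\le6d\,\omega(t)\).
\end{proof}

A \(d\)-regular graph of order \(n\ge1\) exists exactly when
\(n\ge d+1\) and \(nd\) is even. We call such \(n\) \emph{admissible}.
Let \(m(n)=0\) if \(2d\) divides \(n\). Otherwise, let \(m(n)\) be the
unique integer with
\[
 d+1\le m(n)\le3d,\qquad m(n)\equiv n\pmod{2d}.
\]
If \(n\) is admissible, then \(m(n)\le n\), and \(m(n)\) is zero or
admissible. Every graph \(G\) of order \(n\) has \(s(G)\ge m(n)\),
because \(s(G)\equiv n\pmod{2d}\) and \(s(G)\) is zero or at least
\(d+1\). In particular, a graph of order \(m(n)\) has no \(K_{d,d}\)
component.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
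Choose any graph \(H\) of order \(m(n)\), and add copies of
\(K_{d,d}\) to obtain a graph \(G_0\) of order \(n\). If
\(s(G)>(3d)^8\), then \(s(G)>9d\cdot576d^7\). By
Theorem~\ref{thm:stability} and Lemma~\ref{lem:small-graphs}, we then
have \(g_G(t)>g_H(t)=g_{G_0}(t)\) for every \(t>0\). Hence
\(F_G>F_{G_0}\) and \(\cc(G)<\cc(G_0)\), so \(G\) is not extremal.
\end{proof}

\section{Exceptional components at large orders}\label{sec:large}

For fixed \(d\), Theorem~\ref{thm:main}(ii) leaves finitely many
possibilities for the part of an extremal graph outside its \(K_{d,d}\)
components. We compare them using the regular case of the tail estimate
of Deng and Wang.

\begin{theorem}[Deng--Wang {\cite[Theorem~4.1]{DengWang2026}}]
\label{thm:tail}
For every nonempty \(d\)-regular graph \(H\), there is \(c_H>0\) such
that \(1-F_H(t)\sim c_Ht^{\tau(H)-1}e^{-dt}\) as \(t\to\infty\).
\end{theorem}

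Solving \eqref{eq:backward} by induction on \(|U|\) expresses \(F_H\)
as a finite linear combination of functions \(t^ie^{-jt}\), with
integers \(i,j\ge0\). The difference of two such functions is either
identically zero, eventually positive, or eventually negative. For
\(m\) zero or admissible, let \(\mathcal H_m\) be the set of graphs
\(H\) of order \(m\) such that, for all large \(t\), we have
\(F_H(t)\le F_{H'}(t)\) for every graph \(H'\) of order \(m\). It
follows that \(\mathcal H_m\) is nonempty, that all its members have
the same distribution function, and that it can be found by a finite
computation. By Theorem~\ref{thm:tail}, when \(m>0\) its members
maximize \(\tau\) among graphs of order \(m\).

\begin{lemma}\label{lem:eventual}
Let \(n\) be admissible, \(m=m(n)\), and \(H\in\mathcal H_m\). Let
\(H'\notin\mathcal H_m\) be a graph with no \(K_{d,d}\) component whose
order \(m'\) is congruent to \(n\) modulo \(2d\). Then
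\(g_{H'}(t)>g_H(t)\) for all sufficiently large \(t\).
\end{lemma}

\begin{proof}
If \(m'=m\), this follows from the preceding paragraph. Otherwise
\(m'\ge m+2d\). Lemma~\ref{lem:twins} gives \(\tau(H')\le d-1\),
whereas \(1-q(t)\) has order \(t^{d-1}e^{-dt}\). By
Theorem~\ref{thm:tail}, \(F_{H'}(t)>q(t)\) for large \(t\). For these
\(t\), we have \(g_{H'}>q^{1-m'/d}\ge q^{-m/d}\ge g_H\).
\end{proof}

\begin{theorem}\label{thm:large-order}
For each \(d\ge2\) there is \(n_0(d)\) such that, for all admissible
\(n\ge n_0(d)\), the extremal graphs of order \(n\) are exactly
\[
 H\sqcup\frac{n-m(n)}{2d}K_{d,d}\qquad(H\in\mathcal H_{m(n)}).
\]
\end{theorem}

\begin{proof}
Fix the residue of \(n\) modulo \(2d\), and hence \(m=m(n)\). Take
\(H\) and \(H'\) as in Lemma~\ref{lem:eventual}, with
\(m'\le(3d)^8\), and extend them by copies of \(K_{d,d}\) to graphs
\(G\) and \(G'\) of order \(n\). The function
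\(\xi=q^{m'/d}(g_{H'}-g_H)\) does not depend on \(n\). It is a
difference of two distribution functions, so \(|\xi|\le1\), and it is
positive on some interval \([t_0,\infty)\). With \(M=(n-m')/d\),
Lemma~\ref{lem:poisson} gives
\[
 \frac{\cc(G)-\cc(G')}n=\int_0^\infty q^M\xi\dd t
 \ge q(t_0+1)^M\int_{t_0+1}^{t_0+2}\xi\dd t-t_0\,q(t_0)^M.
\]
Since \(q(t_0+1)>q(t_0)\), this is positive for large \(n\). There are
finitely many residues and finitely many graphs \(H'\), so one
threshold \(n_0(d)\) serves for all of them. By
Theorem~\ref{thm:main}(ii), every extremal graph of order
\(n\ge n_0(d)\) is therefore among those listed. The listed graphs
share one distribution function, so they are all extremal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
The first assertion follows from Theorem~\ref{thm:large-order}, since
\(m(n)\le3d\). If \(n\equiv d+1\pmod{2d}\), then \(m(n)=d+1\), and
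\(K_{d+1}\) is the only graph of that order.

If \(n\equiv d-1\pmod{2d}\), then \(m(n)=3d-1\). A graph of this order
has no \(K_{d,d}\) component, so \(\tau\le d-1\), and \(J_d\) attains
this value. Thus every \(H\in\mathcal H_{3d-1}\) has a twin class \(C\)
of size \(d-1\). Let \(D\) be its neighborhood, and let \(Z\) be the
set of the remaining \(d\) vertices. Each vertex of \(Z\) has no
neighbor in \(C\) and at most \(d-1\) in \(Z\), so it has at least one
in \(D\). Each vertex of \(D\) has exactly one neighbor outside \(C\).
Hence the edges between \(D\) and \(Z\) form a perfect matching, \(D\)
is independent, and \(Z\) is a clique. That is, \(H\cong J_d\).
\end{proof}

In degree two, an extremal graph minimizes \(F_G(t)\) for all \(t\)
simultaneously, at every order \cite[Theorem~1.1]{DengWang2026}. This
property already fails in degree three.

\begin{proposition}\label{prop:crossing}
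Let \(n\ge8\) and \(n\equiv2\pmod6\). No cubic graph of order \(n\)
minimizes \(F_G(t)\) among cubic graphs of order \(n\) for every
\(t>0\).
\end{proposition}

\begin{proof}
We have shown that \(\mathcal H_8=\{J_3\}\). By
Lemma~\ref{lem:eventual}, the only candidate is
\(J_3\sqcup\frac{n-8}6K_{3,3}\). It therefore suffices to prove that
\(F_{J_3}(t)>F_{2K_4}(t)\) for small \(t\). The successive total rates
in \(K_4\) are \(4,4,4,3\), so \(F_{K_4}(t)\sim8t^4\) and
\(F_{2K_4}(t)\sim64t^8\) as \(t\downarrow0\).

Order the vertices of \(J_3\) uniformly at random, and let \(U(u)\)
consist of \(u\) and the vertices after it. Iterating
\eqref{eq:backward} gives \(F_{J_3}(t)\sim\kappa t^8\), where
\(\kappa=\E\prod_ua_{U(u)}(u)\). Let \(\gamma_u\ge0\) be the logarithm
of the ratio of the arithmetic mean to the geometric mean of the three
numbers \(1/k_v(U(u))\), \(v\in N(u)\). As \(u\) runs over \(N(v)\),
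the number \(k_v(U(u))\) takes each of the values \(1,2,3\) once. By
Jensen's inequality,
\[
 \kappa=3^8\,6^{-8/3}\,\E\exp\Bigl(\sum_u\gamma_u\Bigr)
 \ge(9/2)^{8/3}\exp\Bigl(\sum_u\E\gamma_u\Bigr).
\]
The nonconstant triples \((k_v)_{v\in N(u)}\) give the following values.
\[
 \renewcommand{\arraystretch}{1.35}
 \begin{array}{c|ccccccc}
  \text{triple}&112&122&223&233&113&123&133\\ \hline
  e^{3\gamma_u}&\frac{125}{108}&\frac{32}{27}&\frac{256}{243}
   &\frac{343}{324}&\frac{343}{243}&\frac{1331}{972}&\frac{125}{81}
 \end{array}
\]
Thus \(\gamma_u\) exceeds \(0.048\), \(0.017\) or \(0.1\) when the
triple contains \(\{1,2\}\), \(\{2,3\}\) or \(\{1,3\}\), respectively.

Use the partition \(C,D,Z\) from the preceding proof. If \(u\in C\),
its three neighbors are adjacent to the twin of \(u\) and to three
distinct vertices of \(Z\). The set of values in the triple is
\(\{1,2\}\) when the twin precedes \(u\) and exactly one or two
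vertices of \(Z\) follow \(u\). This has probability
\(3/20+3/30=1/4\). By reversing the order, the set \(\{2,3\}\) also has
probability \(1/4\).

Each \(u\in D\cup Z\) has neighbors \(v,v'\) with
\(N(v)\cap N(v')=\{u\}\): take one in \(Z\) and one outside \(Z\).
Among the four other neighbors of \(v\) and \(v'\), the number
following \(u\) is uniform on \(\{0,\ldots,4\}\), and subsets of equal
size are equally likely. Hence \(\{k_v,k_{v'}\}\) equals \(\{1,2\}\),
\(\{2,3\}\) and \(\{1,3\}\) with probabilities \(1/5\), \(1/5\) and
\(1/15\). Altogether,
\[
 \sum_u\E\gamma_u
 \ge2\cdot\frac{0.065}4+6\Bigl(\frac{0.065}5+\frac{0.1}{15}\Bigr)>0.15,
\]
and so \(\kappa>(9/2)^{8/3}e^{0.15}>64.1\).
\end{proof}

\section{Uniform bounds and the extremal value}\label{sec:uniform}

Alon \cite[Section~6, Remark~3]{Alon2008} proposed the estimate
\(\cc(G)\le n+O((n\log n)/d)\) for \(d\)-regular graphs. Deng and Wang
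\cite[Proposition~5.2]{DengWang2026} refuted it using two disjoint
cliques, and observed that their example does not contradict the bound
\(\cc(G)=O(n+(n\log n)/d)\). Theorem~\ref{thm:product} gives this bound
with explicit constants, also for the nearly regular digraphs
considered in \cite{DimitrovPlaxton2013}.

\begin{proposition}\label{prop:uniform}
Let \(G\) be a digraph on \(n\) vertices with all in-degrees at least
\(d\ge1\) and all out-degrees at most an integer \(\Delta\). Put
\(L=\log(n/d)\). Then
\[
 \cc(G)\le n\int_0^\infty\bigl(1-\varphi_\Delta(t)^{n/d}\bigr)\dd t
 \le\frac nd\Bigl(\Delta+\sqrt{2\Delta L}+L\Bigr).
\]
In particular, \eqref{eq:uniform} holds for every \(d\)-regular graph.
\end{proposition}

\begin{proof}
The first inequality follows from \eqref{eq:product} and
Lemma~\ref{lem:poisson}. Let \(Y\) and \(Z\) have distribution
functions \(\varphi_\Delta\) and \(\varphi_\Delta^{n/d}\), so that the
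integral is \(\E Z\) and \(Y\) is a sum of \(\Delta\) independent
\(\Exp(d)\) variables. Since \(n/d\ge1\), Bernoulli's inequality gives
\(\Pp(Z>t)\le(n/d)\Pp(Y>t)\). For \(0<\theta<1\), integration against
\(\theta d\,e^{\theta dt}\) yields
\[
 \E e^{\theta dZ}\le1+\frac nd\bigl(\E e^{\theta dY}-1\bigr)
 \le\frac nd(1-\theta)^{-\Delta}.
\]
By Jensen's inequality,
\begin{equation}\label{eq:theta}
 d\,\E Z\le\frac{L-\Delta\log(1-\theta)}\theta.
\end{equation}
Put \(y=\theta/(1-\theta)\). Since
\(-\log(1-\theta)\le\theta+\theta y/2\), the right-hand side is at most
\(\Delta+L+L/y+\Delta y/2\). Taking the infimum over \(y>0\) completes
the proof.
\end{proof}

\begin{remark}
Neither correction term in \eqref{eq:uniform} can be reduced by a
constant factor. Take \(G=\frac n{2d}K_{d,d}\). For fixed \(d\) and
\(n\to\infty\), the theorem of Newman and Shepp \cite{NewmanShepp1960}
gives \(\cc(G)\sim(n/d)\log(n/d)\). For fixed \(j=n/d\) and
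\(d\to\infty\), the central limit theorem and boundedness of second
moments show that \(\sqrt d\,(\cc(G)/n-1)\) tends to the expected
maximum of \(j\) independent standard normal variables, which is
asymptotic to \(\sqrt{2\log j}\) for large \(j\).
\end{remark}

For the \(d\)-dimensional hypercube \(Q_d\), we have \(L\le d\log2\).
Taking \(\theta=5/8\) in \eqref{eq:theta} gives
\(\cc(Q_d)\le\frac85n\log\frac{16}3<2.68\,n\), an explicit form, in
expectation, of the linear bound of \cite{Adler2003}. We finish by
showing that \(\Phi_d(n)\) is close to the extremal value at every
order.

\begin{proposition}\label{prop:value}
For \(d\ge2\), every extremal \(d\)-regular graph \(G\) on \(n\)
vertices satisfies
\[
 \Phi_d(n)-21\sqrt d\le\cc(G)\le\Phi_d(n).
\]
\end{proposition}

\begin{proof}
Only the lower bound remains to be proved. If \(n\le3d\), then
\(\cc(G)\ge n\), while \eqref{eq:uniform} gives
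\(\Phi_d(n)-n\le3\sqrt{2d\log3}+3\log3<21\sqrt d\).

Let \(n>3d\), and put \(j=(n-m(n))/d\). This is a positive even
integer, and \(n\le(j+3)d\le5jd/2\). There is a \(d\)-regular graph
\(G_0\) of order \(n\) with \(j/2\) components \(K_{d,d}\), and it
satisfies \(F_{G_0}\le q^j\). Since \(\cc(G)\ge\cc(G_0)\),
\[
 \Phi_d(n)-\cc(G)\le n\int_0^\infty(q^j-q^{j+3})\dd t
 \le3n\int_0^\infty q^j(1-q)\dd t.
\]
The function \(q/q'=1/(d(r_d-1))\) is increasing by
Lemma~\ref{lem:ratios}(a), and
\((1-q)/q'=\sum_{i<d}p_i/(d\,p_{d-1})\) is decreasing. Using the first
fact for \(t\le1\) and the second for \(t\ge1\), we obtain
\(q(1-q)\le q'/q'(1)\) on \((0,\infty)\). Moreover,
\(q'(1)=d\,p_d(1)\ge\sqrt d/e\) by \eqref{eq:stirling}. Therefore
\[
 \Phi_d(n)-\cc(G)\le\frac{3en}{\sqrt d}\int_0^\infty q^{j-1}q'\dd t
 =\frac{3en}{j\sqrt d}\le\frac{15e}2\sqrt d<21\sqrt d.\qedhere
\]
\end{proof}

\section*{Declaration of generative AI}
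This manuscript, including its proofs, was written by a large language
model.

\begin{thebibliography}{9}

\bibitem{Adler2003}
M.~Adler, E.~Halperin, R.~M. Karp, and V.~V. Vazirani,
A stochastic process on the hypercube with applications to peer-to-peer
networks, in \emph{Proc. 35th ACM Symposium on Theory of Computing},
2003, 575--584.

\bibitem{Alon2008}
N.~Alon, Problems and results in extremal combinatorics---II,
\emph{Discrete Math.} \textbf{308} (2008), 4460--4472.

\bibitem{BahmaniKapralov2010}
B.~Bahmani and M.~Kapralov, Improved bounds for online stochastic
matching, in \emph{Algorithms---ESA 2010}, Lecture Notes in Comput.
Sci. 6346, Springer, 2010, 170--181.

\bibitem{DengWang2026}
X.~Deng and G.~Wang, Extremal graphs for Alon's graph coupon-collector
conjecture, arXiv:2611.11345 (2026).

\bibitem{DimitrovPlaxton2013}
N.~B. Dimitrov and C.~G. Plaxton, Optimal cover time for a graph-based
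coupon collector process, \emph{J. Discrete Algorithms} \textbf{19}
(2013), 39--51.

\bibitem{Kahn2001}
J.~Kahn, An entropy approach to the hard-core model on bipartite
graphs, \emph{Combin. Probab. Comput.} \textbf{10} (2001), 219--237.

\bibitem{NewmanShepp1960}
D.~J. Newman and L.~Shepp, The double dixie cup problem,
\emph{Amer. Math. Monthly} \textbf{67} (1960), 58--61.

\bibitem{Zhao2010}
Y.~Zhao, The number of independent sets in a regular graph,
\emph{Combin. Probab. Comput.} \textbf{19} (2010), 315--320.

\end{thebibliography}
\end{document}
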